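\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\Net}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\w}{\mathfrak m}
\newcommand{\vep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Lipschitz-free spaces over nets]{On the isomorphism classes of Lipschitz-free spaces over nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
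We classify the Lipschitz-free spaces $\F(\Net_X)$, where $\Net_X$ is a net in a classical Banach space $X$. The spaces obtained for $X=c_0$, $\ell_p$ ($1\le p<\infty$) and $L_p$ ($1\le p<\infty$, $p\ne2$) are pairwise non-isomorphic. More generally, if $\F(\Net_X)$ is isomorphic to a complemented subspace of $\F(\Net_Y)$, then the smoothness, the convexity and the block estimates of $Y$ restrict the exponents $p$ for which $\ell_p$ can occur in $X$. We also prove that the free space over a countable, uniformly discrete, stable metric space has an equivalent stable norm.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(M,d)$ with a base point $0$, write $\Lip_0(M)$ for the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The evaluation functionals $\delta(y)$, $y\in M$, form an isometric copy of $M$ in $\Lip_0(M)^*$. Their closed span $\F(M)$, the Lipschitz-free space over $M$, is a predual of $\Lip_0(M)$; see \cite{GK,W}. A net in a Banach space $X$ is a subset $\Net_X$ which is $\theta$-separated and $\beta$-dense for some $\theta,\beta>0$. Throughout, $X$ and $Y$ are real infinite dimensional Banach spaces. All nets in $X$ are then Lipschitz equivalent (\cite{BL} Proposition 10.22), so up to isomorphism $\F(\Net_X)$ depends neither on the net nor on the choice of an equivalent norm.

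\medskip

The spaces $\F(\Net_X)$ have much in common. Kalton \cite{K1} showed that they are Schur spaces with the Radon--Nikod\'ym and approximation properties. H\'ajek and Novotn\'y \cite{HN} proved that for classical $X$ they are isomorphic to their $\ell_1$-sums, and that all infinite metrizable compacta $K$ give one and the same space $\F(\Net_{C(K)})$, which has a Schauder basis. The result on bases was extended in \cite{HM}. The result on $\ell_1$-sums was extended in \cite{AACD}, and then to every $X$ by Aliaga and Medina \cite{AM}. For the dual side see \cite{CCD}, where it is shown, for example, that $\Lip_0(\ell_p)\cong\Lip_0(L_p)$.

This leaves the question of how much $\F(\Net_X)$ remembers of $X$. Non-isomorphism results for free spaces are scarce (see the survey \cite{A}), and here the usual approach is unavailable. The space $\F(X)$ contains $X$ when $X$ is separable \cite{GK}, but every infinite dimensional closed subspace of $\F(\Net_X)$ contains $\ell_1$, and on a net there is nothing to differentiate. As far as we know, no two classical separable spaces had been shown to give non-isomorphic free spaces over their nets. Some non-classical examples follow from the recently announced uniformly discrete space $M$ such that $\F(M)$ fails the bounded approximation property \cite{O}, on taking $X=\F(M)$. We do not use this.

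\medskip

Our main result is that the isomorphism of H\'ajek and Novotn\'y is the only coincidence among classical spaces. \emph{If $X$ and $Y$ are among the spaces $\ell_p$, $L_p$ $(1\le p<\infty)$ and $C(K)$, $K$ an infinite metrizable compact, then $\F(\Net_X)\cong\F(\Net_Y)$ if and only if $X\cong Y$ or both are $C(K)$ spaces} (Theorem \ref{main}). Uniformly homeomorphic spaces have Lipschitz equivalent nets, so this contains the theorems of Lindenstrauss, Enflo, Bourgain and Gorelik on the uniform non-equivalence of the spaces $\ell_p$ and $L_p$ (\cite{BL} Chapter 10). It also gives continuum many non-isomorphic free spaces over countable uniformly discrete spaces, which answers Problem 3.9 of \cite{S}. Uncountable families over other metric spaces were found in \cite{HLP,BLP}.

The classification follows from general results. We write
\[
X\prec Y
\]
if $\F(\Net_X)$ is isomorphic to a complemented subspace of $\F(\Net_Y)$. In Section 3 we show that in this case smoothness and convexity of $Y$ force type and cotype on $X$. In Section 4 we show that block estimates in $Y$ restrict the subspaces $\ell_p$ of $X$, which separates $\ell_p$ from $L_p$. In Section 5 we separate $c_0$ from $L_1$ by means of stability.

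The main tool, developed in Section 2, turns a linear factorization into a lifting of random walks. We first reduce to a bounded part of $\Net_Y$. Its free space is isomorphic to $\ell_1$, with a constant over which we have no control. We then place tori of very high dimension in $X$, and show that their random steps can be followed in $Y$ with positive probability and at a controlled speed. The uncontrolled constant affects only this probability, and concentration of measure makes it harmless.

Several ingredients are borrowed. The nearly extremal segment in Proposition \ref{local} comes from the approximate midpoint method (\cite{BL} Chapter 10). Markov type is due to Ball \cite{Ball}, and lifting Markov chains is a known technique for Lipschitz quotients, see \cite{MN}. The telescoping argument in Theorem \ref{cotype} is Pisier's \cite{P}, and the use of Ramsey's theorem in Section 4 is in the spirit of \cite{KR}.

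\medskip

We now fix notation and recall some known facts. By a \emph{measure} on $M$ we mean a finitely supported function $\mu:M\to\R$ with sum zero. Measures form a dense subspace of $\F(M)$, and constant functions annihilate them. The norm $\|\mu\|$, or $\|\mu\|_d$ if the metric has to be named, is the supremum of $\langle f,\mu\rangle$ over $1$-Lipschitz functions $f$. It is also the least cost $\sum\Pi(y,y')d(y,y')$ of a representation $\mu=\sum\Pi(y,y')(\delta(y)-\delta(y'))$ with $\Pi\ge0$. We put $\|\mu\|_1=\sum|\mu(y)|$. If $M$ is $\theta$-separated, then $\|\mu\|_1\le2\|\mu\|/\theta$.

\begin{lemma}[\cite{K1} Lemma 4.2]\label{kalton}
There is a universal constant $A_0$ such that for every pointed metric space $M$ there are operators $W_k:\F(M)\to\F(B(0,2^k))$, $k\in\mathbb N$, with $\mu=\sum_kW_k\mu$ and $\sum_k\|W_k\mu\|\le A_0\|\mu\|$ for all $\mu\in\F(M)$.
\end{lemma}

\begin{lemma}[Marton \cite{Ma}, see \cite{BLM} Theorem 8.2]\label{marton}
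Let $\sigma$ be a product probability on a finite product of finite sets, and let $\nu\ll\sigma$ be a probability. There is a coupling $(v,w)$ of $\nu$ and $\sigma$ with
\[
\sum_l\Prob(v_l\ne w_l)^2\le\frac12\sum_u\nu(u)\log\frac{\nu(u)}{\sigma(u)}.
\]
\end{lemma}

A space $Y$ has \emph{Markov type} $q$ if there is $M_q$ such that $\E\|y_k-y_0\|^q\le M_q^q\,k\,\E\|y_1-y_0\|^q$ whenever $(y_k)$ is the image in $Y$ of a stationary reversible Markov chain on a finite set. It is \emph{$q$-uniformly convex} if, for some $c>0$,
\begin{equation}\label{uc}
\Big\|\frac{u+w}2\Big\|^q+c\Big\|\frac{u-w}2\Big\|^q\le\frac{\|u\|^q+\|w\|^q}2,\qquad u,w\in Y.
\end{equation}
Spaces with modulus of smoothness of power type $q$ have Markov type $q$ \cite{NPSS}. For $1<q<\infty$, the space $L_q$ has Markov type $\min\{q,2\}$ and is $\max\{q,2\}$-uniformly convex.

\section{Lifting of random walks}

In Sections 2--4 we assume that $X\prec Y$. The point of the first result is that $C$ does not depend on $\rho$.

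\begin{proposition}\label{local}
There is $C\ge1$ with the following property. For every $\rho\ge1$ there exist $K\ge1$, a set $M\subset KB_Y\cap\spn\Net_Y$, measures $\mu_x$ on $M$ for $x\in\rho B_X$, and a linear map $b\mapsto b^\sharp$ from the Lipschitz functions on $X$ vanishing outside $2\rho B_X$ to the functions on $M$, such that
\begin{enumerate}
\item[(i)] $\|\mu_x\|_1\le K$ and $\|\mu_x-\mu_{x'}\|\le C\|x-x'\|+1$;
\item[(ii)] if $b$ is $1$-Lipschitz, then so is $b^\sharp$, and $|b^\sharp|\le K$, $|\langle b^\sharp,\mu_x\rangle-b(x)|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the nets contain the origin. Choose $T:\F(\Net_X)\to\F(\Net_Y)$ and $S:\F(\Net_Y)\to\F(\Net_X)$ with $ST=\mathrm{Id}$ and $\|S\|\le1$. Choose $\nu:X\to\Net_X$ with $\|\nu(x)-x\|\le\beta$, and put $\varphi(x)=T\delta(\nu(x))$. On $\F(\Net_Y)$ consider the norm $\tn\mu=\sum_k\|W_k\mu\|$. With $C_0=A_0\|T\|$ we have
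\[
\tn{\varphi(x)-\varphi(x')}\le C_0(\|x-x'\|+2\beta).
\]
Let $L_D$ be the supremum of $\tn{\varphi(x)-\varphi(x')}/\|x-x'\|$ over $\|x-x'\|\ge D$, and let $L=\lim_{D\to\infty}L_D$.

Fix $\vep>0$, and $D\ge\beta/\vep$ with $L_D\le L+\vep$. There are arbitrarily distant pairs of points for which the above ratio is at least $L-\vep$. Hence, for arbitrarily large $m$, there are points $z_0,\dots,z_m$ which divide a segment into equal parts of length $a\in[4D,5D]$ and satisfy $\tn{\varphi(z_0)-\varphi(z_m)}\ge(L-\vep)ma$. Choose $k_0$ with $\sum_{k>k_0}\|W_k(\varphi(z_0)-\varphi(z_m))\|\le D$, and let $W=\sum_{k\le k_0}W_k$.

For $\|h\|\le D$ and $0\le i<m$ put $u_i(h)=\varphi(z_i+h)-\varphi(z_{i+1}+h)$. Then $\sum_i\tn{u_i(h)}\le(L+\vep)ma$, while by the triangle inequality
\[
\sum_i\sum_{k\le k_0}\|W_ku_i(h)\|\ge(L-\vep)ma-D-2C_0(D+2\beta).
\]
If $m$ was taken large enough, subtraction gives
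\begin{equation}\label{far}
\frac1m\sum_i\|u_i(h)-Wu_i(h)\|\le11\vep D\qquad\text{for all }\|h\|\le D.
\end{equation}

Let $t=\rho/D$ and $M_0=\Net_Y\cap2^{k_0}B_Y$. Choose maps $\theta_i(y)=y_i+ty$, with $y_i\in\spn\Net_Y$, so that the sets $\theta_i(M_0)$, $0\le i<m$, are at mutual distances at least $t2^{k_0+1}$. Their union $M$ is bounded and uniformly discrete. Let $\mu_x\in\F(M)$ be the average over $i$ of the images of $Wu_i(x/t)$ under $\theta_i$. Since $\beta t\le\vep\rho$,
\[
\|\mu_x-\mu_{x'}\|\le2C_0\|x-x'\|+4C_0\vep\rho.
\]
Given $b$, put $b_i(u)=b(t(u-z_i))/t$ and $b^\sharp(\theta_i(y))=t\langle b_i,S\delta(y)\rangle$. If $b$ is $1$-Lipschitz, then $b^\sharp$ is $1$-Lipschitz on each $\theta_i(M_0)$ and bounded by $t2^{k_0}$, so it is $1$-Lipschitz on $M$. For $h=x/t$ we have $b_i(z_{i+1}+h)=0$, because $\|z_{i+1}-z_i+h\|\ge3D$. Therefore $t\langle b_i,Su_i(h)\rangle$ is within $2\beta t$ of $b(x)$, and \eqref{far} yields $|\langle b^\sharp,\mu_x\rangle-b(x)|\le13\vep\rho$.

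Take $\vep$ small, and replace each $\mu_x$ by a measure at distance at most $1/4$ from it. These measures are bounded in $\F(M)$, hence also in the norm $\|\cdot\|_1$.
\end{proof}

For $x\in\rho B_X$ and $0<r\le\rho$ we put
\[
\psi_{x,r}=\big((r-\|\cdot-x\|)_+\big)^\sharp .
\]
This function is $1$-Lipschitz and bounded by $K$, and $\langle\psi_{x,r},\mu_x\rangle\ge r-1$. The next lemma says that a given point of $Y$ can be close to the place where $\psi_{x,r}$ is large only when $x$ lies in one of boundedly many balls.

\begin{lemma}\label{list}
Let $z\in Y$, $\gamma>0$, $0<r\le\rho$ and $G\subset\rho B_X$. There is a set $E\subset G$ of at most $2K/\gamma$ points such that every $x\in G$ with $\dist(x,E)\ge2r$ satisfies
\[
|\psi_{x,r}(y)|\le2\|y-z\|+\gamma\qquad\text{for all }y\in M.
\]
\end{lemma}

\begin{proof}
Pick $z'\in M$ with $\|z-z'\|\le\dist(z,M)+\gamma/2$. Then $\|y-z'\|\le2\|y-z\|+\gamma/2$ for $y\in M$. Let $E$ be a maximal $2r$-separated subset of $\{x\in G:|\psi_{x,r}(z')|>\gamma/2\}$. Every finite sum $\sum\pm(r-\|\cdot-x\|)_+$ over distinct points $x\in E$ is $1$-Lipschitz, so $\sum_{x\in E}|\psi_{x,r}(z')|\le K$. Thus $E$ has at most $2K/\gamma$ points. If $\dist(x,E)\ge2r$, then $|\psi_{x,r}(z')|\le\gamma/2$, and the estimate follows.
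\end{proof}

We come to the main technical result. Let $G$ be a finite abelian group, and let $\mu_x$, $x\in G$, be measures on $M\subset Y$ with $\|\mu_x\|_1\le K$. A \emph{state} is a pair $s=(x(s),y(s))=(x,y)$ with $\mu_x(y)\ne0$. Its \emph{weight} is $\w(s)=|\mu_x(y)|/|G|$. The total weight of all states is at most $K$.

\begin{proposition}\label{lift}
Let $\eta,\Lambda\ge1$ and let $\sigma$ be a probability on $G$. For $v\in\supp\sigma$ let $d_v$ be a metric on $M$ with $\|y-y'\|\le d_v(y,y')\le\Lambda\|y-y'\|$. For $x\in G$ let $F_x:M\to[-K,K]$ be $1$-Lipschitz. Suppose that
\[
\langle F_x,\mu_x\rangle\ge30\eta\quad(x\in G),\qquad\E\|\mu_x-\mu_{x+v}\|_{d_v}\le\eta/2,
\]
where in the expectation $x$ is uniform and $v$ is independent with law $\sigma$. Put $\gamma=\eta/K$.

Then there are $\lambda\ge\gamma$, a set $\Gamma$ of states, sets $V(s)\subset\supp\sigma$ for $s\in\Gamma$, and probabilities $\pi_{s,v}$ on the states for $s\in\Gamma$, $v\in V(s)$, such that
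\begin{enumerate}
\item[(a)] $\w(\Gamma)\ge1/B$, and $\lambda\le|F_x(y)|\le2\lambda$ for $(x,y)\in\Gamma$;
\item[(b)] $\sigma(V(s))\ge1/(2\Lambda)$;
\item[(c)] $\pi_{(x,y),v}$ is carried by states $(x+v,y')$ with $d_v(y,y')\le2\lambda$;
\item[(d)] $\sum_{s:\,v\in V(s)}\w(s)\pi_{s,v}(t)\le B\w(t)$ for all $v$ and all states $t$.
\end{enumerate}
The constant $B\ge1$ depends only on $K$ and $\eta$.
\end{proposition}

\begin{proof}
At least half of the points $x$ satisfy $\E_v\|\mu_x-\mu_{x+v}\|_{d_v}\le\eta$. Fix such a point. The function $F_x$ is uniformly within $\gamma$ of $(F_x-\gamma)_+-(-F_x-\gamma)_+$. So one of these two positive parts, call it $f$, satisfies $|\langle f,\mu_x\rangle|\ge14\eta$.

Let $A=2K^2/\eta$. For each $v$ consider the functions $\Pi\ge0$ on $M\times M$ which are carried by the pairs with $d_v(y,y')<f(y)$, and whose two marginals are at most $|\mu_x|$ and $A|\mu_{x+v}|$ respectively. Let $\Pi_v$ be one with the largest total mass. Say that $y\in\supp\mu_x$ is \emph{moved by $v$} if the first marginal of $\Pi_v$ at $y$ equals $|\mu_x(y)|$. Let $U_v$ be the set of points at which the second marginal is strictly less than $A|\mu_{x+v}|$. Then
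\begin{equation}\label{sat}
|\mu_{x+v}|(M\setminus U_v)\le K/A.
\end{equation}
The function $g_v=\min\{f,d_v(\cdot,U_v)\}$ is $1$-Lipschitz for $d_v$. If $y\in\supp\mu_x$ is not moved by $v$, then $g_v(y)=f(y)$, since otherwise $\Pi_v$ could be increased.

Let $Z$ consist of those $y\in\supp\mu_x$ which are moved with $\sigma$-probability at most $1/(2\Lambda)$, and let $g=\E_vg_v$. On $Z$ we have $g_v\le f\le2g$. Given $y,y'\in Z$, the functions $g_v$ and $f$ agree at both points for all $v$ outside a set of probability $1/\Lambda$. Hence $|g(y)-g(y')|\le2\|y-y'\|$.

On $Z$ define $f_v=fg_v/g$, with $f_v=0$ where $f=0$. Then $\E_vf_v=f$ on $Z$. If $y,y'\in Z$ and $g(y)\ge g(y')>0$, then
\begin{align*}
|f_v(y)-f_v(y')|&\le\frac{g_v(y)}{g(y)}|f(y)-f(y')|+\frac{f(y')}{g(y)}|g_v(y)-g_v(y')|\\
&\qquad+\frac{f(y')g_v(y')}{g(y)g(y')}|g(y)-g(y')|\le(2+2+8)\,d_v(y,y').
\end{align*}
If $g(y')=0$, then $f(y')=0$ and $f_v(y)\le2f(y)\le2d_v(y,y')$. Moreover $f_v\le2d_v(\cdot,U_v)$. Thus $f_v$ extends to a function $M\to[0,2K]$ which vanishes on $U_v$ and is $12$-Lipschitz for $d_v$. By \eqref{sat}, $|\langle f_v,\mu_{x+v}\rangle|\le\eta$. Consequently
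\[
14\eta\le|\langle f,\mu_x\rangle|\le\E_v|\langle f_v,\mu_x\rangle|+2K|\mu_x|(M\setminus Z)\le13\eta+2K|\mu_x|(M\setminus Z).
\]

So the states $(x,y)$ with $x$ as above and $y\notin Z$ have total weight at least $\eta/(4K)$. Each of them is moved by some $v$, so it satisfies $f(y)>0$ and hence $\gamma<|F_x(y)|\le K$. Sort these states according to the dyadic size of $|F_x(y)|/\gamma$, and let $\Gamma$ be the heaviest class. For $s=(x,y)\in\Gamma$ let $V(s)$ be the set of steps which move $y$, and put $\pi_{s,v}(x+v,y')=\Pi_v(y,y')/|\mu_x(y)|$. Properties (a)--(d) follow.
\end{proof}

The groups $G$ will be tori. Let $1\le p<\infty$ and suppose that $X$ contains the spaces $\ell_p^n$ uniformly. Then there is $\kappa$ such that each complex space $\ell_p^n$, regarded as a real space, can be identified with a subspace of $X$ so that $\|u\|_p\le\|u\|\le\kappa\|u\|_p$. Given positive integers $\tau_j,n_j$ for $j\le L$, we put
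\[
G_j=(\Z/4\tau_j\Z)^{n_j},\qquad\iota_j(u)=n_j^{-1/p}\Big(\frac{2\tau_j}\pi e^{\pi iu_l/(2\tau_j)}\Big)_{l\le n_j}\in\ell_p^{n_j}.
\]
Thus $\|\iota_j(u)\|_p\le\tau_j$. In one coordinate, residues at cyclic distance $h$ have images at distance between $n_j^{-1/p}h/2$ and $n_j^{-1/p}h$. We place the spaces $\ell_p^{n_j}$ on consecutive blocks of coordinates. For $x=(x^1,\dots,x^L)\in G=G_1\times\dots\times G_L$ we write
\[
x^{\le j}=\iota_1(x^1)+\dots+\iota_j(x^j)\in X,
\]
and we identify $x$ with $x^{\le L}$. Put $C_1=C\kappa+1$. Then
\begin{equation}\label{c1}
\|\mu_x-\mu_{x'}\|\le C_1h\qquad\text{whenever }\|x-x'\|_p\le h\text{ and }h\ge1.
\end{equation}
We shall always fix $L$, the $\tau_j$ and $\rho$ first. \emph{The constant $K$ is then fixed before the dimensions $n_j$ are chosen.}

\begin{lemma}\label{ball}
Let $u$ be a random element of $G_j$ with independent coordinates. Suppose that each coordinate takes two values at cyclic distance at least $\tau$, each with probability at least $1/6$. Let $z\in\ell_p^{n_j}$. Then, with probability at least $1-e^{-n_j/300}$, every $u'$ which differs from $u$ in at most $n_j/16$ coordinates satisfies $\|\iota_j(u')-z\|_p\ge\tau/64$.
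\end{lemma}

\begin{proof}
Each coordinate of $\iota_j(u)-z$ has modulus at least $n_j^{-1/p}\tau/4$ with probability at least $1/6$. By Hoeffding's inequality, with the stated probability this happens for at least $n_j/8$ coordinates. At least $n_j/16$ of them are unchanged in $u'$.
\end{proof}

Proposition \ref{lift} lifts only some of the steps. In high dimension this is enough to follow prescribed directions, up to a small error.

\begin{lemma}\label{steer}
In the situation of Proposition \ref{lift}, let $\Lambda=1$, let $G=G_1\times\dots\times G_L$, and let $\sigma$ be a product of symmetric probabilities on the individual coordinates. Let $\theta_1,\dots,\theta_L$ be positive integers. There are random states $s_k=(x_k,y_k)$, $k\ge0$, and random vectors $u_{j,a}\in G_j$, $a\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] The pairs $(s_k,s_{k+1})$ are identically distributed, $\|y_{k+1}-y_k\|\le2\lambda$, and $\Prob(s_k\in\Gamma)\ge1/2$.
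\item[(ii)] The vector $u_{j,a}$ is distributed as the $j$-th block of $\sigma$, and it is independent of $(s_0,\dots,s_{a\theta_j},u_{j,0},\dots,u_{j,a-1})$.
\item[(iii)] Consider the coordinates in which $x^j_{k+1}-x^j_k$ differs from $u_{j,a}$ for some $k$ with $a\theta_j\le k<(a+1)\theta_j$. Their expected proportion is at most $\theta_j\sqrt{2H/n_j}$, where $H=\log(2B^2K)$.
\item[(iv)] If all $\theta_j=1$, then $(s_k)$ is a stationary reversible Markov chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s\in\Gamma$ with probability proportional to $\w$, then $v$ from $\sigma$ conditioned on $V(s)$, then $t$ from $\pi_{s,v}$. With probability $1/2$, replace $(s,v,t)$ by $(t,-v,s)$. The resulting triple, still denoted by $(s,v,t)$, has the same law as $(t,-v,s)$. By (a), (b) and (d) it satisfies $\Prob(s,v)\le2B^2\w(s)\sigma(v)$. Jensen's inequality gives
\[
\sum_{s,v}\Prob(s,v)\log\frac{\Prob(v\mid s)}{\sigma(v)}\le\sum_s\Prob(s)\log\frac{2B^2\w(s)}{\Prob(s)}\le H.
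\]
For each $s$ let $\Theta_s$ be the coupling $(v,w)$ of $\Prob(\cdot\mid s)$ and $\sigma$ given by Lemma \ref{marton}. Average over $s$ and apply the Cauchy--Schwarz inequality. It follows that the expected proportion of coordinates in the $j$-th block where $v$ and $w$ differ is at most $\sqrt{H/(2n_j)}$.

We construct $s_k$ together with a vector $w_k$ which has law $\sigma$ and is independent of $s_k$. Start with $s_0$ distributed as $s$ and an independent $w_0$. Given $(s_k,w_k)$, do the following, using new randomness each time. Draw $v_k$ from $\Theta_{s_k}$ conditioned on $w=w_k$, so that $(s_k,v_k)$ has the law of $(s,v)$. Draw $s_{k+1}$ from the law of $t$ given $(s,v)=(s_k,v_k)$. By symmetry, $(s_{k+1},-v_k)$ has the law of $(s,v)$. Draw $-w_k'$ from $\Theta_{s_{k+1}}$ conditioned on $v=-v_k$. Then $w_k'$ has law $\sigma$ and is independent of $s_{k+1}$. Finally, obtain $w_{k+1}$ from $w_k'$ by resampling independently every block $j$ for which $\theta_j$ divides $k+1$.

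Let $u_{j,a}$ be the $j$-th block of $w_{a\theta_j}$. Then (i) and (ii) hold. At most $2\theta_j$ couplings are used between two resamplings of the $j$-th block, which gives (iii). If all $\theta_j=1$, then $w_k$ is independent of the whole past, which gives (iv).
\end{proof}

\section{Type and cotype}

\begin{theorem}\label{type}
Let $X\prec Y$, and suppose that $X$ contains the spaces $\ell_p^n$ uniformly, $1\le p<\infty$. If $Y$ has Markov type $q$, then $p\ge q$.
\end{theorem}

\begin{proof}
Let $k$ be a large integer. We use one torus $G=G_1$, with $\tau=\tau_1=400k$ and $n=n_1$. Put
\[
\rho=\kappa\tau,\qquad r=\tau/200,\qquad\eta=2C_1\tau k^{-1/p}.
\]
Under $\sigma$ the coordinates are independent. Each equals $\tau$ or $-\tau$ with probability $1/(2k)$ apiece, and $0$ otherwise. A step moves a point by at most $\tau k^{-1/p}$ on average in $\|\cdot\|_p$, so $\E\|\mu_x-\mu_{x+v}\|\le\eta/2$. For large $k$ the functions $F_x=(60\eta/r)\psi_{x,r}$ are $1$-Lipschitz, and Proposition \ref{lift} applies with $\Lambda=1$. Take the Markov chain of Lemma \ref{steer}, with $\theta_1=1$.

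Let $E\subset G$ be the set given by Lemma \ref{list} for $z=y_0$. Conditionally on $s_0$, the vector $u=x_0+\sum_{a<k}u_{1,a}$ has independent coordinates. Each of them equals the corresponding coordinate of $x_0$ with probability at least $1/4$, and exceeds it by $\tau$ with probability at least $1/(2e)$. With probability tending to $1$ as $n\to\infty$, the vectors $x_k$ and $u$ differ in at most $n/16$ coordinates. By Lemma \ref{ball}, with probability tending to $1$ we have $\dist(x_k,E)\ge\tau/64>2r$, and so
\[
|\psi_{x_k,r}(y_k)|\le2\|y_k-y_0\|+\gamma.
\]
Also $\Prob(s_k\in\Gamma)\ge1/2$, and by Markov type $\|y_k-y_0\|\le8M_q\lambda k^{1/q}$ with probability at least $3/4$. For large $n$ these three events have a common point. Since $\gamma\le\lambda$, we obtain
\[
\frac{k^{1/p}}{24000\,C_1}=\frac r{60\eta}\le16M_qk^{1/q}+1.
\]
As $C_1$ does not depend on $k$, this forces $p\ge q$.
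\end{proof}

For convexity we need a path which changes direction at many scales. In the rest of this section and in the next one,
\[
\tau_j=R^{L+1-j},\qquad R\ge2\text{ a power of }2.
\]
Then $\|x^{\le j}\|\le2\kappa\tau_1$ and $\|x-x^{\le j}\|_p\le2\tau_j/R$ for $x\in G$. The next lemma says that the lifted path cannot be predicted from its past.

\begin{lemma}\label{path}
Given $L$, let $\eta=2C_1L^{1/p}$, $R\ge10^6\eta$ and $\rho=2\kappa\tau_1$. Let $N_1,\dots,N_L$ be positive integers, and suppose that each $n_j$ is large enough in terms of $K,\eta,\tau_j$ and $N_j$ only. Let $Q_j:Y\to Y$ be operators of norm at most $1$ such that $Q_j$ vanishes on the supports of all $\mu_{x^{\le j}}$, $x\in G$.

Then there are $\lambda\ge1/K$ and random points $y_0,y_1,\dots$ of $M$, with identically distributed pairs $(y_k,y_{k+1})$ and $\|y_{k+1}-y_k\|\le2\lambda$, which have the following property. Suppose that for each $j$ we are given $a\ge0$, a set $Z_j\subset Y$ of at most $N_j$ points depending only on $y_0,\dots,y_{a\tau_j}$, and a number $\Delta_j$, such that
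\[
\E\big(\dist(y_k,Z_j)-\|Q_jy_k\|\big)_+\le\tau_j\Delta_j+\lambda\qquad\text{for }k=(a+1)\tau_j.
\]
Then $\frac1L\sum_j\Delta_j\ge\lambda/(10^5\eta)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be uniform on the vectors with all coordinates $\pm1$. By \eqref{c1}, $\|\mu_x-\mu_{x+v}\|\le\eta/2$. Put $r_j=\tau_j/200$ and
\[
\phi_{x,j}(y)=\sgn\psi_{x^{\le j},r_j}(y)\cdot\big(|\psi_{x^{\le j},r_j}(y)|-2\|Q_jy\|\big)_+,\qquad F_x=\frac{60\eta}L\sum_j\frac{\phi_{x,j}}{r_j}.
\]
The function $\phi_{x,j}$ is $3$-Lipschitz and agrees with $\psi_{x^{\le j},r_j}$ on the support of $\mu_{x^{\le j}}$. Hence
\[
\langle\phi_{x,j},\mu_x\rangle\ge r_j-1-6C_1\tau_j/R\ge r_j/2.
\]
By the choice of $R$, the function $F_x$ is $1$-Lipschitz and bounded by $K$. Apply Proposition \ref{lift} with $\Lambda=1$, and Lemma \ref{steer} with $\theta_j=\tau_j$. The numbers $\alpha_j=\E|\phi_{x_k,j}(y_k)|$ do not depend on $k$. Since $\E|F_{x_k}(y_k)|\ge\lambda/2$,
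\begin{equation}\label{alpha}
\frac1L\sum_j\frac{\alpha_j}{\tau_j}\ge\frac\lambda{24000\,\eta}.
\end{equation}

Fix $j$, with the corresponding $a$, $k$ and $Z_j$. Apply Lemma \ref{list} to each $z\in Z_j$, with radius $r_j$ and the set $\{x^{\le j}:x\in G\}$. The union $E$ of the resulting sets has at most $2KN_j/\gamma$ points and is determined by $s_0,\dots,s_{a\tau_j}$. Conditionally on these states, Lemma \ref{ball} applies to $x^j_{a\tau_j}+\tau_ju_{j,a}$, and by Lemma \ref{steer}(iii) this vector differs from $x_k^j$ in few coordinates. Looking only at the $j$-th block, we see that $\dist(x_k^{\le j},E)\ge\tau_j/64>2r_j$ outside an event of probability at most
\[
\frac{2KN_j}\gamma e^{-n_j/300}+16\tau_j\sqrt{2H/n_j}.
\]
For large $n_j$ this is at most $\gamma/K$. Outside this event $|\psi_{x_k^{\le j},r_j}(y_k)|\le2\dist(y_k,Z_j)+\gamma$. Therefore
\[
\alpha_j\le2\E\big(\dist(y_k,Z_j)-\|Q_jy_k\|\big)_++2\gamma\le2\tau_j\Delta_j+4\lambda.
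\]
Insert this in \eqref{alpha} and use $\tau_j\ge R\ge10^6\eta$.
\end{proof}

\begin{theorem}\label{cotype}
Let $X\prec Y$, and suppose that $X$ contains the spaces $\ell_p^n$ uniformly, $1\le p<\infty$. If $Y$ is $q$-uniformly convex, then $p\le q$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{path} with $N_j=1$ and $Q_j=0$. Let $\Delta_j$ be the minimum of
\[
\E\|y_{(a+1)\tau_j}-2y_{a\tau_j}+y_{(a-1)\tau_j}\|/\tau_j
\]
over odd $a$ with $0<a<2\tau_1/\tau_j$. For a minimizing $a$ take $Z_j=\{2y_{a\tau_j}-y_{(a-1)\tau_j}\}$. The lemma gives $\frac1L\sum\Delta_j\ge\lambda/(10^5\eta)$.

For a power of two $\tau\le2\tau_1$, let $D(\tau)$ be the average of $\E\|y_{(a+1)\tau}-y_{a\tau}\|^q/\tau^q$ over $0\le a<2\tau_1/\tau$. Applying \eqref{uc} to pairs of consecutive increments, we get $D(2\tau)\le D(\tau)$ and $c(\Delta_j/2)^q\le D(\tau_j)-D(2\tau_j)$. As $D(1)\le(2\lambda)^q$, it follows that $c\sum\Delta_j^q\le(4\lambda)^q$. By H\"older's inequality,
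\[
(cL)^{1/q}\le4\cdot10^5\eta=8\cdot10^5C_1L^{1/p}.
\]
This holds for all $L$, so $p\le q$.
\end{proof}

Let $p_X$ be the supremum of the types of $X$, and $q_X$ the infimum of its cotypes.

\begin{corollary}
Let $X\prec Y$, where $Y$ is a UMD space. Then $p_Y\le p_X$ and $q_X\le q_Y$. In particular, for UMD spaces the numbers $p_X$ and $q_X$ are determined by the isomorphism class of $\F(\Net_X)$.
\end{corollary}

\begin{proof}
By the Maurey--Pisier theorem \cite{MP}, $X$ contains the spaces $\ell_p^n$ uniformly for $p=p_X$ and for $p=q_X$, and for every $p$ if $q_X=\infty$. A UMD space of type $q>1$ has an equivalent norm with modulus of smoothness of power type $q$. A UMD space of cotype $q<\infty$ has an equivalent $q$-uniformly convex norm (see \cite{P}). Apply Theorems \ref{type} and \ref{cotype}.
\end{proof}

\section{Block estimates}

The results of Section 3 are local, so they cannot separate $\ell_p$ from $L_p$. We now choose the tori one after another, further and further out in $X$.

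\begin{theorem}\label{block}
Let $1\le q_1\le q_2<\infty$. Suppose that $Y$ has a finite dimensional decomposition and that, for some $A\ge1$, every finite block sequence $(z_i)$ satisfies
\[
A^{-1}\Big(\sum\|z_i\|^{q_2}\Big)^{1/q_2}\le\Big\|\sum z_i\Big\|\le A\Big(\sum\|z_i\|^{q_1}\Big)^{1/q_1}.
\]
If $X\prec Y$ and $X$ contains $\ell_p$, $1\le p<\infty$, then $q_1\le p\le q_2$.
\end{theorem}

\begin{proof}
After renorming, the decomposition is bimonotone. We take a net $\Net_Y$ consisting of finitely supported vectors, so that the vectors of $M$ are finitely supported too. All tori are placed in one fixed copy of $\ell_p$.

Suppose that $L$, $R$, $\rho$ (hence $K$) and a number $\vep>0$ are fixed. We choose alternately the dimensions $n_j$ and consecutive finite intervals of the decomposition, the first of which starts at $1$. Let $P_j$ be the projection onto the $j$-th interval, and $P_{[a,b)}=\sum_{a\le j<b}P_j$. At stage $j$, partition the ball of radius $K$ in the range of $P_{[1,j)}$ into finitely many \emph{cells} of diameter at most $\vep$, say $N_j$ of them. Next choose $n_j$, as large as we wish in terms of $N_j$ and the fixed data. Finally choose the $j$-th interval so long that the supports of the finitely many measures $\mu_{x^{\le j}}$ lie in the range of $P_{[1,j+1)}$.

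\medskip
\emph{Step 1: $p\le q_2$.} Take the parameters of Lemma \ref{path}, with $\vep=1/K$ and $Q_j=\mathrm{Id}-P_{[1,j+1)}$. Choose one point in each cell of stage $j$, and let $Z_j$ be the set of these points translated by $P_jy_0$. Then
\[
\dist(y_{\tau_j},Z_j)\le\vep+\|P_j(y_{\tau_j}-y_0)\|+\|Q_jy_{\tau_j}\|.
\]
So the lemma applies with $a=0$ and $\Delta_j=\E\|P_j(y_1-y_0)\|$. By the lower estimate, $\sum\Delta_j^{q_2}\le(2A\lambda)^{q_2}$. Hence $L^{1/q_2}\le4\cdot10^5AC_1L^{1/p}$ for all $L$, and $p\le q_2$.

\medskip
\emph{Step 2: selection of blocks.} We turn to the inequality $p\ge q_1$. Let $k$ be a large integer, and put $\Lambda=k+1$. Fix an integer $N\ge\max\{8\Lambda k,(Ak)^{q_2}+1\}$. By Ramsey's theorem there is $L$ such that every two-colouring of the triples from $\{1,\dots,L\}$ has a homogeneous set of size $N+1$. Take $R\ge400\Lambda$, $\rho=2\kappa k\tau_1$ and $\vep=1/(kK)$, and carry out the construction above.

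For $x\in G$ and a vector of signs $\xi\in G_j$, fix a representation $\Pi_{x,\xi}$ of $\mu_x-\mu_{x+\xi}$ with cost at most $C_1$. For $j<a<b$ put
\[
e(j,a,b)=\E\sum_{y,y'}\Pi_{x,\xi}(y,y')\|P_{[a,b)}(y-y')\|,
\]
where $x$ and $\xi$ are independent and uniform. Colour a triple according to whether $e(j,a,b)\le C_1/k$, and let $j_1<\dots<j_{N+1}$ be homogeneous. The lower estimate and Minkowski's inequality give
\[
\sum_{l=2}^Ne(j_1,j_l,j_{l+1})^{q_2}\le(AC_1)^{q_2}.
\]
By the choice of $N$, all triples from the homogeneous set therefore satisfy $e\le C_1/k$.

Put $m=j_{N+1}-1$ and
\[
\tau=\tau_m,\qquad\eta=6C_1\tau,\qquad r=k^{1/p}\tau/200.
\]
There are at most $L$ possible values of $\eta$, and we may assume that the $n_j$ were chosen large enough for all of them. We work on the group $G'=G_1\times\dots\times G_m$, identified with the set of points $x^{\le m}$. For $l\le N$, a \emph{step of type $l$} is a vector $v=\tau\xi$, where $\xi\in G_{j_l}$ is a vector of signs. Let $\sigma_l$ be the uniform probability on these steps, and $\sigma=\frac1N\sum\sigma_l$. For $v$ of type $l$ put
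\[
d_v(y,y')=\|y-y'\|+k\|P_{[j_{l+1},m+1)}(y-y')\|.
\]
For uniform $x\in G$ and $\xi$ we have $\E\|\mu_x-\mu_{x+\xi}\|_{d_v}\le2C_1$. Adding $\tau$ such steps gives $\E\|\mu_x-\mu_{x+v}\|_{d_v}\le2C_1\tau$. Replacing both points by their truncations to $G'$ costs at most $4\Lambda C_1\tau/R\le C_1\tau$. So $\E\|\mu_x-\mu_{x+v}\|_{d_v}\le\eta/2$ on $G'$. For large $k$, Proposition \ref{lift} applies on $G'$ with $F_x=(60\eta/r)\psi_{x,r}$.

\medskip
\emph{Step 3: the walk.} Let $\omega$ be the normalized restriction of $\w$ to $\Gamma$, and let
\[
\Gamma_l=\{s\in\Gamma:\sigma_l(V(s))\ge1/(4\Lambda)\}.
\]
By (b), $\sum_l\omega(\Gamma_l)\ge N/(4\Lambda)\ge2k$.

We define the \emph{move of type $l$}. A state outside $\Gamma_l$ stays where it is. From $s\in\Gamma_l$, choose $v$ from $\sigma_l$ conditioned on $V(s)$, and then $t$ from $\pi_{s,v}$. Let $c$ be the cell of stage $j_l$ which contains $P_{[1,j_l)}y(s)$. Denote by $\omega_l$ the resulting distribution of $(s,v,t,c)$ when $s$ is distributed according to $\omega$ restricted to $\Gamma_l$. Now draw $(s',v')$ from the $\omega_l$-conditional distribution of $(s,v)$ given $(t,c)$, and move to $s'$. In this case we say that the move is \emph{performed}.

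This move preserves $\omega$. It changes only the block $j_l$ of $x$, and $x(s')=x(t)-v'$. The points $y(s)$ and $y(s')$ have the same cell, and their $d_v$-distance is at most $4\lambda$. Thus $h=y(s')-y(s)$, which lies in the range of $P_{[1,m+1)}$, satisfies
\begin{equation}\label{three}
\|P_{[1,j_l)}h\|\le\lambda/k,\qquad\|P_{[j_l,j_{l+1})}h\|\le4\lambda,\qquad\|P_{[j_{l+1},m+1)}h\|\le4\lambda/k.
\end{equation}

Start at $(x_0,y_0)$ with law $\omega$, and make the moves of types $1,\dots,N$ in this order. The expected number of performed moves is at least $2k$. Hence at least $k$ moves are performed with probability at least $k/N$.

Let $E\subset G'$ be given by Lemma \ref{list} for $z=y_0$. Call the move of type $l$ \emph{bad} if it is performed and the new $j_l$-th block of $x$ is at $\ell_p$-distance less than $\tau/64$ from the $j_l$-th block of some point of $E$. Write $n=n_{j_l}$. By (a) and (d),
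\[
\omega_l(t,v)\le4\Lambda B^2\w(t)\sigma_l(v).
\]
The pairs $(t,c)$ with $\omega_l(t,c)<\w(t)/n$ occur with probability at most $KN_{j_l}/n$. For any other pair, the law of $v'$ given $(t,c)$ and the past is at most $4\Lambda B^2n\,\sigma_l$. By Lemma \ref{ball}, the move is bad with probability at most
\[
\frac{KN_{j_l}}n+4\Lambda B^2n\cdot\frac{2K}\gamma e^{-n/300}.
\]
This is less than $k/N^2$ if $n$ was chosen large enough.

Consequently there is an outcome with at least $k$ performed moves and no bad move. Let $(x_*,y_*)\in\Gamma$ be the state just after the $k$-th performed move. Then $x_*$ is far from every point of $E$ in $k$ different blocks, so $\dist(x_*,E)\ge k^{1/p}\tau/64>2r$. On the other hand, \eqref{three} and the upper estimate give
\[
\|y_*-y_0\|\le5\lambda+4A\lambda k^{1/q_1}\le9A\lambda k^{1/q_1}.
\]
By (a) and Lemma \ref{list},
\[
\frac{\lambda k^{1/p}}{72000\,C_1}=\frac{\lambda r}{60\eta}\le|\psi_{x_*,r}(y_*)|\le19A\lambda k^{1/q_1}.
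\]
Letting $k\to\infty$ we obtain $p\ge q_1$.
\end{proof}

\begin{corollary}\label{lq}
Let $1\le p,q<\infty$. If $X\prec\ell_q$ and $X$ contains $\ell_p$, then $p=q$. In particular, none of the spaces $\F(\Net_{\ell_p})$ is isomorphic to a complemented subspace of another.
\end{corollary}

\begin{corollary}
Let $\Phi$ and $\Psi$ be Orlicz functions with the $\Delta_2$-condition at zero. If $\ell_\Psi\prec\ell_\Phi$, then their indices satisfy $[\alpha_\Psi,\beta_\Psi]\subset[\alpha_\Phi,\beta_\Phi]$.
\end{corollary}

\begin{proof}
The space $\ell_\Psi$ contains $\ell_p$ for all $p\in[\alpha_\Psi,\beta_\Psi]$ (\cite{LT} Theorem 4.a.9). By the definition of the indices, the unit vector basis of $\ell_\Phi$ satisfies the estimates of Theorem \ref{block} whenever $q_2>\beta_\Phi$, and $q_1<\alpha_\Phi$ or $q_1=1$.
\end{proof}

\section{Stability}

It remains to separate $c_0$ from $L_1$. A metric space is \emph{stable} if for any two bounded sequences the two iterated limits of $d(y_n,y'_m)$ agree whenever both exist. Krivine and Maurey \cite{KM} proved that $L_p$ is stable for $1\le p<\infty$, and that an $\ell_1$-sum of stable Banach spaces is stable. Kalton \cite{K2} proved that $c_0$ does not coarsely embed into a stable metric space.

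\begin{lemma}\label{finite}
Let $M$ be a countable, bounded, stable metric space and let $\vep>0$. Let $\rho_n$ be finitely supported non-negative functions on $M$ with bounded total masses. After passing to a subsequence, there are a symmetric matrix $(c_{ij})_{i,j\le N}$ and, for each $n$, disjoint sets $A_n^1,\dots,A_n^N\subset\supp\rho_n$ such that $\rho_n(M\setminus\bigcup_iA_n^i)\le\vep$ and
\[
|d(y,y')-c_{ij}|\le4\vep\qquad\text{for }y\in A_n^i,\ y'\in A_m^j,\ n\ne m.
\]
\end{lemma}

\begin{proof}
Identify $y\in M$ with $d(y,\cdot)\in\ell_\infty(M)$, and let $\mathcal T$ be the weak closure of $M$. By stability and Grothendieck's double limit criterion \cite{G}, $\mathcal T$ is weakly compact. So its weak topology is that of pointwise convergence, which is metrizable. Also $\mathcal T$ is norm separable, since it lies in the closed span of $M$.

Passing to a subsequence, assume that $\rho_n$ converges weak$^*$ to a Radon measure $\rho$ on $\mathcal T$. By norm separability and regularity, there are disjoint non-empty compact sets $K_1,\dots,K_N\subset\mathcal T$ of norm diameter at most $\vep$ with $\rho(\mathcal T\setminus\bigcup K_i)<\vep$. Pick $\zeta_i\in K_i$ and sequences $y^i_k\to\zeta_i$ in $M$. We may assume that all the limits $c_{ij}=\lim_k\zeta_i(y_k^j)$ exist. By stability, $c_{ij}=c_{ji}$.

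Let $D_j(\zeta)$ be the limit of $\zeta(y_k^j)$ along a free ultrafilter. This is a functional of norm one on $\ell_\infty(M)$, with $D_j(\zeta_i)=c_{ij}$ and $D_j(y)=\zeta_j(y)$ for $y\in M$. Choose disjoint open sets $U_i\supset K_i$ such that $|D_j-c_{ij}|<2\vep$ on $U_i$ for all $j$.

We select the subsequence recursively. Let $F$ be the union of the supports of the terms already selected. The set $U_i'$ of those $\zeta\in U_i$ with $|\zeta-\zeta_i|<2\vep$ on $F$ is open and contains $K_i$. So we can select the next term $\rho_n$ with $\rho_n(\mathcal T\setminus\bigcup U_i')\le\vep$. Put $A_n^i=U_i'\cap\supp\rho_n$. If $n<m$, $y\in A_n^i$ and $y'\in A_m^j$, then $d(y,y')$ is within $2\vep$ of $\zeta_j(y)=D_j(y)$, which is within $2\vep$ of $c_{ij}$.
\end{proof}

\begin{theorem}\label{stable}
If $M$ is a countable, uniformly discrete, stable metric space, then $\F(M)$ has an equivalent stable norm.
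\end{theorem}

\begin{proof}
By Lemma \ref{kalton}, $\F(M)$ embeds into the $\ell_1$-sum of the spaces $\F(B(0,2^k))$. It therefore suffices to show that $\F(M)$ is stable when $M$ is bounded.

Let $(\mu_n)$ and $(\nu_n)$ be bounded sequences in $\F(M)$, and suppose that
\[
\alpha=\lim_n\lim_m\|\mu_n-\nu_m\|,\qquad\beta=\lim_m\lim_n\|\mu_n-\nu_m\|
\]
exist. By symmetry it is enough to prove $\alpha\le\beta$. Fix $\vep\in(0,1)$. After a small perturbation and a passage to a subsequence, all $\mu_n,\nu_n$ are measures, and $\|\mu_n-\nu_m\|$ is within $\vep$ of $\alpha$ for $n<m$ and within $\vep$ of $\beta$ for $n>m$. There is $K\ge1$, independent of $\vep$, which bounds the diameter of $M$ and the masses of $\rho_n=|\mu_n|+|\nu_n|$. Apply Lemma \ref{finite}, and put $A_n=\bigcup_iA_n^i$. We may assume that the set of indices $i$ with $A_n^i\ne\emptyset$ does not depend on $n$.

For $n<m$ choose a $1$-Lipschitz function $f_{n,m}:M\to[0,K]$ which norms $\mu_n-\nu_m$. Consider the number $\langle f_{n,m},\mu_n\rangle$, together with the minimum and maximum of $f_{n,m}$ on each non-empty $A_n^i$. By Ramsey's theorem we may assume that each of these finitely many quantities varies by at most $\vep$ over the pairs $n<m$.

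Take indices $a<m<n<b$, and put $f=f_{n,b}$ and $g=f_{a,m}$. Let $y\in A_n^i$ and $y'\in A_m^j$. The value $f(y)$ is within $\vep$ of the convex hull of $g(A_a^i)$. Every element of $g(A_a^i)$ is within $c_{ij}+4\vep$ of $g(y')$. Hence
\[
|f(y)-g(y')|\le c_{ij}+5\vep\le d(y,y')+9\vep.
\]
Let $h$ be the minimum of the constant $K$, the functions $f(y)+d(\cdot,y)$ for $y\in A_n$, and the functions $g(y')+d(\cdot,y')$ for $y'\in A_m$. Then $h:M\to[0,K]$ is $1$-Lipschitz. It is within $9\vep$ of $f$ on $A_n$ and within $9\vep$ of $g$ on $A_m$. Therefore
\[
\beta+\vep\ge\langle h,\mu_n-\nu_m\rangle\ge\langle f,\mu_n\rangle-\langle g,\nu_m\rangle-20K\vep\ge\langle g,\mu_a-\nu_m\rangle-21K\vep\ge\alpha-22K\vep.
\]
Since $\vep$ was arbitrary, $\alpha\le\beta$.
\end{proof}

\begin{corollary}\label{c0}
Let $Y$ be $\ell_p$ or $L_p$, $1\le p<\infty$. Then $c_0$ does not coarsely embed into $\F(\Net_Y)$. In particular, $\F(\Net_{c_0})$ is not isomorphic to a subspace of $\F(\Net_Y)$.
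\end{corollary}

We can now complete the classification.

\begin{theorem}\label{main}
Let each of $X$ and $Y$ be one of the spaces $\ell_p$, $L_p$ with $1\le p<\infty$, or $C(K)$ with $K$ an infinite metrizable compact. Then $\F(\Net_X)\cong\F(\Net_Y)$ if and only if $X\cong Y$ or both are $C(K)$ spaces.
\end{theorem}

\begin{proof}
By \cite{HN} Theorem 12, $\F(\Net_{C(K)})\cong\F(\Net_{c_0})$. This gives the sufficiency. Assume now that $\F(\Net_X)\cong\F(\Net_Y)$. If one of the two spaces is a $C(K)$ space, then so is the other, by Corollary \ref{c0}. So suppose that neither is.

Suppose that one of them, say $Y$, is $\ell_q$. The space $X$ is $\ell_p$ or $L_p$, so it contains $\ell_p$, and Corollary \ref{lq} gives $p=q$. If $X=L_q$, then $X$ also contains $\ell_2$, so $q=2$. In both cases $X\cong Y$.

Finally, suppose that $X=L_p$ and $Y=L_q$ with $p<q$. If $p<2$, then $Y$ has Markov type $\min\{q,2\}>p$, which contradicts Theorem \ref{type}. If $p\ge2$, then $X$ is $p$-uniformly convex, $Y$ contains $\ell_q$, and $Y\prec X$. This contradicts Theorem \ref{cotype}.
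\end{proof}

\begin{remark*}
Complementation was used to make the map $b\mapsto b^\sharp$ linear, on which Lemma \ref{list} depends. We do not know whether Theorems \ref{type}, \ref{cotype} and \ref{block} hold for arbitrary isomorphic embeddings. If $X\prec\ell_2$, our results show that $X$ has type $2-\vep$ and cotype $2+\vep$ for all $\vep\in(0,1)$. We do not know whether $X$ must be isomorphic to $\ell_2$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz free spaces isomorphic to their infinite sums and geometric applications}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{A} R. J. Aliaga, \emph{Isomorphisms between Lipschitz and Lipschitz-free spaces}, arXiv:2612.39652.

\bibitem{AM} R. J. Aliaga and R. Medina, \emph{Lipschitz extension and Lipschitz-free spaces over nets in normed spaces}, arXiv:2601.03131.

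\bibitem{Ball} K. Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. 2 (1992).

\bibitem{BLP} E. Basset, G. Lancien and A. Proch\'azka, \emph{Diversity of Lipschitz-free spaces over countable complete discrete metric spaces}, arXiv:2505.19891.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol. 1}, Amer. Math. Soc., 2000.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CCD} L. Candido, M. C\'uth and M. Doucha, \emph{Isomorphisms between spaces of Lipschitz functions}, J. Funct. Anal. 277 (2019).

\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003).

\bibitem{G} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952).

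\bibitem{HLP} P. H\'ajek, G. Lancien and E. Perneck\'a, \emph{Approximation and Schur properties for Lipschitz free spaces over compact metric spaces}, Bull. Belg. Math. Soc. Simon Stevin 23 (2016).

\bibitem{HM} P. H\'ajek and R. Medina, \emph{Schauder bases in Lipschitz free spaces over nets in Banach spaces}, arXiv:2112.03095.

\bibitem{HN} P. H\'ajek and M. Novotn\'y, \emph{Some remarks on the structure of Lipschitz-free spaces}, Bull. Belg. Math. Soc. Simon Stevin 24 (2017); arXiv:1606.03926.

\bibitem{K1} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004).

\bibitem{K2} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007).

\bibitem{KR} N. J. Kalton and N. L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. 341 (2008).

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. 39 (1981).

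\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{Ma} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. 24 (1996).

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976).

\bibitem{MN} M. Mendel and A. Naor, \emph{Markov convexity and local rigidity of distorted metrics}, J. Eur. Math. Soc. 15 (2013).

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. 134 (2006).

\bibitem{O} OpenAI, \emph{A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}, preprint, 2026.

\bibitem{P} G. Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.

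\bibitem{S} R. J. Smith, \emph{Lipschitz-free spaces and the isomorphism class of Pe\l czy\'nski's universal basis space}, arXiv:2606.10987.

\bibitem{W} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
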